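\documentclass[preprint,amsmath,amssymb]{revtex4}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\qed}{\hfill$\Box$\medskip}

\begin{document}

\title{Exact Kinks from Geometrically Induced Nonlinearity: From Supersonic Domain Walls to Radiationless Energy Transfer}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that a chain of beads sliding on coplanar rings and joined by linear springs carries exact travelling kinks. Let $L$ be the ring spacing and $l_0$ the natural length of the springs. A monotone travelling kink joins the uniform states $\theta=\pi-\phi$ and $\theta=\phi$, with $0\le\phi<\pi/2$, if and only if $l_0\cos^2\phi\le L$. No smallness assumption is needed, and in the borderline case the tails decay doubly exponentially. We then consider the regime with staggered ground states, where the system is the Kane--Lubensky chain and every speed resonates with a phonon. For large $L$ we prove that both a kink and an antikink nevertheless travel between these ground states without radiating.
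\end{abstract}

\maketitle

\section{Introduction.}

Localized excitations are natural carriers of energy in nonlinear lattices, and a basic question is whether they can move forever without loss. In Fermi--Pasta--Ulam (FPU) chains, where the bond energy depends only on the difference of neighboring displacements, they can do so under general hypotheses \cite{FW,Herrmann,HR}. The picture changes once the energy depends on the displacements themselves. A moving kink then typically sheds phonons \cite{PK}, and the general theory yields waves with oscillating tails \cite{IK}. Strictly localized waves are known in closed form for specially designed lattices \cite{FZK,Dmitriev}, and have been found numerically at selected speeds in chains with a substrate \cite{Savin,Archilla}. A numerical search in a chain of dipoles produced only kinks with tails \cite{SZ}.

A second line of work concerns lattices whose nonlinearity comes from geometry alone. Kevrekidis, Dmitriev, Takeno, Bishop and Aifantis \cite{KDTBA} introduced the bead-ring chain and divided its parameters into three regimes. They described rotobreathers, kinks and moving localized modes by approximations and simulations. Their regime II is the rotor chain later studied by Kane and Lubensky \cite{KL}. Chen, Upadhyaya and Vitelli \cite{CUV} described its zero-energy kinks and observed a wake behind fast ones. Zhou {\it et al.} \cite{Zhou} found that its antikinks feel a Peierls--Nabarro barrier and can be trapped. Recently Kriventsov and LeFloch \cite{KLF} constructed static zero-energy configurations rigorously and proved the consistency of continuum approximations. To our knowledge, no exact travelling kink has been established in this chain for any parameter values.

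Here we construct such kinks. For uniform background states we obtain a necessary and sufficient condition, valid for all parameters and amplitudes (Theorems \ref{T1} and \ref{T3}). For the staggered ground states of regime II we obtain radiationless kinks and antikinks when the rings are far apart (Theorem \ref{T2}). The use of an invariant cone of single-humped waves is borrowed from earlier work \cite{BBB,Herrmann}. The FPU arguments do not apply directly, because our bond energy depends on both angles separately and is not convex. The new ingredients are a sign property of the geometric force, a compactness argument based on the variation of the sound speed with the angle, and a cutoff of the force which is shown afterwards to be inactive. No numerical computation is used.

\section{Model}

In the units of \cite{KDTBA}, bead $n$ is located at $(nL+\cos\theta_n,\sin\theta_n)$ and
\begin{equation}
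H=\sum_n\left[\tfrac12\dot\theta_n^2+\tfrac12(r_{n,n+1}-l_0)^2\right],
\label{H}
\end{equation}
where $r_{n,n+1}$ is the distance between neighbors and $L,l_0>0$. In regime I, $l_0\le L$, every uniform state is a ground state. We include in this regime the purely anharmonic (PA) limit $l_0=L$. In regime II, $L<l_0<\sqrt{L^2+4}$, the ground states are staggered. Regime III consists of the remaining values of $l_0$.

Put $\theta_n=\pi/2-u_n$ and $\lambda=l_0/L$. A bond with end values $a,b$ has energy $V(a,b)=\frac12(r-l_0)^2$, where
\begin{equation}
r(a,b)^2=L^2+2-2\cos(b-a)+2L(\sin b-\sin a).
\end{equation}
With subscripts $1,2$ denoting partial derivatives, the equations of motion are
\begin{equation}
\ddot u_n=-f(u_{n-1},u_n,u_{n+1}),\qquad f(a,z,b)=V_2(a,z)+V_1(z,b).
\end{equation}
For any function $g$ of three variables we write $g_U(\xi)=g(U(\xi-1),U(\xi),U(\xi+1))$. A travelling wave $u_n=U(n-ct)$ then satisfies
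\begin{equation}
c^2U''=-f_U .
\label{TW}
\end{equation}
Throughout, $w=U'$, and $C$ and $\gamma$ are positive constants that may change from line to line.

{\it Uniform states.} Define $\rho=-V_{12}$ and $\kappa(z)=\rho(z,z)$. Let $\delta=b-a$, $h=1-\cos\delta$, $P=L\cos a+\sin\delta$ and $Q=L\cos b+\sin\delta$. Then $r_1=-P/r$ and $r_2=Q/r$, so that
\begin{eqnarray}
\rho&=&\Big(1-\frac{l_0}{r}\Big)\cos\delta+\frac{l_0PQ}{r^3}
\label{rho1}\\
&=&\cos\delta+\frac{l_0}{r^3}\left[h^2+Lh(\sin b-\sin a)-L^2\sin a\sin b\right].
\label{rho2}
\end{eqnarray}
For $-\pi/2\le a\le b\le\pi/2$ we have $r\ge L$ and $0\le P,Q\le r$. Every constant $u_n=A$ is an equilibrium, with dispersion relation
\begin{equation}
\omega^2=4\kappa(A)\sin^2(k/2),\qquad \kappa(A)=1-\lambda\sin^2A .
\end{equation}
Thus $\sqrt{\kappa(A)}$ is the sound speed, and the state is exponentially unstable when $\kappa(A)<0$.

{\it Energy flux.} For a function $U$ with bounded derivative, define
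\begin{equation}
J(\xi)=\int_{\xi-1}^{\xi}\!ds\int_{\xi}^{s+1}\!ds'\,\rho\big(U(s),U(s')\big)\,w(s)\,w(s').
\label{J}
\end{equation}
The domain of integration has area $1/2$. Differentiation gives
\[
J'=w(\xi)\left[\int_{U(\xi)}^{U(\xi+1)}\rho(U(\xi),b)\,db-\int_{U(\xi-1)}^{U(\xi)}\rho(a,U(\xi))\,da\right].
\]
Since $V(z,z)$ is constant, $V_1(z,z)+V_2(z,z)=0$, and therefore
\begin{equation}
J'=-f_U\,w .
\label{dJ}
\end{equation}
Consequently a solution of Eq.~(\ref{TW}) with $w(+\infty)=0$ obeys
\begin{equation}
c^2w^2=2J .
\label{FI}
\end{equation}
This is a spatial conservation law of the type discussed in \cite{BS}.

{\it The sign of the force.} Fix $0<\bar A\le\pi/2$. A {\it profile} is a continuous odd function $U:\mathbb R\to[-\bar A,\bar A]$ that is nondecreasing and concave on $[0,\infty)$. Its derivative is even and nonincreasing in $|\xi|$. Hence, for $\xi\ge0$, the triple $(a,z,b)=(U(\xi-1),U(\xi),U(\xi+1))$ satisfies
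\[
-\bar A\le a\le z\le b\le\bar A,\qquad z\ge0,\qquad x:=z-a\ \ge\ y:=b-z .
\]
We call such triples {\it concave}. Since $x+y\le\pi$, they satisfy $\sin x\ge\sin y$. We split the force as $f=f^{\rm e}+f^{\rm g}$, where
\begin{equation}
f^{\rm e}=V_2(z-x,z)-V_2(z-y,z)=\int_y^x\rho(z-\tau,z)\,d\tau,\qquad f^{\rm g}=f(z-y,z,z+y).
\label{split}
\end{equation}
The geometric part $f^{\rm g}$ would vanish in an FPU chain.

The construction will be used for two different bond energies, so we list what it requires. With $f,\rho,\kappa$ defined from $V$ as above, we call $V$ {\it admissible} if:
\begin{itemize}
\item[(a)] $V$ is smooth near the triangle $-\bar A\le a\le b\le\bar A$, $V(a,b)=V(-b,-a)$, and $V(z,z)$ is constant.
\item[(b)] On $[0,\bar A]$, $\kappa$ is nonnegative and strictly decreasing, and $\rho_1(z,z)\le0$.
\item[(c)] On concave triples $f^{\rm e},f^{\rm g}\ge0$. Moreover $f^{\rm e}>0$ if $y<x<\pi-y$, and $f^{\rm g}>0$ if $z,y>0$.
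\end{itemize}
By (a), $f_U$ is odd whenever $U$ is odd. It therefore suffices to solve Eq.~(\ref{TW}) for $\xi>0$.

\begin{lemma}\label{L1}
The bead-ring energy $V$ is admissible whenever $\lambda\sin^2\bar A\le1$.
\end{lemma}

{\it Proof.} Property (a) is immediate. Equation (\ref{rho2}) gives $\rho_1(z,z)=-\lambda\sin z\cos z\,(1+3L^{-1}\sin z)$, and (b) follows. For the geometric part,
\[
f^{\rm g}=l_0(L\cos z+\sin y)\left[\frac1{r(z,z+y)}-\frac1{r(z-y,z)}\right],
\]
while $r(z-y,z)^2-r(z,z+y)^2=4L\sin z\,(1-\cos y)$. This proves the claims on $f^{\rm g}$.

For $f^{\rm e}$, note that $r(z-\tau,z)$ is nondecreasing in $\tau$, because $P\ge0$, and that
\[
V_2(z-\tau,z)=\Big(1-\frac{l_0}{r(z-\tau,z)}\Big)(L\cos z+\sin\tau).
\]
Suppose first that $r(z-x,z)>l_0$. Starting from $\tau=x$, replace $x$ by $y$ in the second factor and then in the first. Neither step increases the product, and the first step decreases it strictly if $y<x<\pi-y$.

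Suppose next that $r(z-x,z)\le l_0$. It suffices to show that $\rho(z-\tau,z)>0$ for $0<\tau<x$. For $\tau>\pi/2$ this follows from Eq.~(\ref{rho1}), since $r\le l_0$ and $PQ>0$. For $\tau\le\pi/2$ it follows from Eq.~(\ref{rho2}). Indeed, the only possibly negative term there occurs when $z-\tau>0$, and its size is at most
\[
\lambda\sin(z-\tau)\sin z\le\frac{\sin(z-\tau)}{\sin z}\le\cos\tau .
\]
\qed

\section{Regime I}

We show that every ground state of regime I other than $\theta=\pm\pi/2$ is an end state of an exact kink. The symmetries $\theta\to-\theta$ and $t\to-t$ reduce this to the following statement.

\begin{theorem}\label{T1}
Let $0<l_0\le L$, $0\le\phi<\pi/2$ and $A=\pi/2-\phi$. There are a speed $c>0$ with
\[
1-\frac{l_0}{L}\cos^2\phi<c^2<1
\]
and a smooth profile $U$, with $U'>0$ and $U(\pm\infty)=\pm A$, such that $\theta_n(t)=\pi/2-U(n-ct)$ is an exact solution of the chain (\ref{H}). For some $\mu>0$ and all $\xi\ge0$ we have $A-U(\xi)\le Ce^{-\mu\xi}$. If $l_0\cos^2\phi=L$, then $A-U(\xi)\le C\exp(-\mu2^{\xi})$.
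\end{theorem}

The excess energy of this solution is finite and is carried along at speed $c$. For $\phi=0$ it is a domain wall between $\theta=\pi$ and $\theta=0$, the two states singled out in \cite{KDTBA} as stable against fluctuations. In the PA limit this wall has a positive speed although the sound speed on both sides is zero. Its doubly exponential tails resemble those of waves in granular chains \cite{EP}.

In the next three lemmas $V$ is any admissible energy. We allow the force to be modified, as this will be needed in regime II.

{\it Kinks of finite duration.}

\begin{lemma}\label{L2}
Let $g\ge0$ be continuous on concave triples, let $0<A\le\bar A$, and let $N\ge1$. There are $c>0$ and a $C^1$ profile $U$ such that
\begin{equation}
c^2U''=-g_U-N^{-3}\ \ \mbox{on }(0,N),\qquad U=A\ \ \mbox{on }[N,\infty).
\label{trunc}
\end{equation}
\end{lemma}

{\it Proof.} For a profile $U$ equal to $A$ on $[N,\infty)$, set
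\[
c_U^2=\frac1A\int_0^Ns\,[g_U(s)+N^{-3}]\,ds,\qquad
TU(\xi)=\frac1{c_U^2}\int_0^N\min(\xi,s)\,[g_U(s)+N^{-3}]\,ds
\]
for $\xi\ge0$, and extend $TU$ as an odd function. Then $TU$ is a $C^1$ profile equal to $A$ on $[N,\infty)$. Since $c_U^2\ge1/(2AN)$, its Lipschitz constant is at most $2AN^2(1+\max g)$. The profiles with these boundary values and this Lipschitz bound form a nonempty compact convex set in the uniform norm, and $T$ maps this set continuously into itself. Schauder's theorem gives a fixed point, which solves Eq.~(\ref{trunc}). \qed

{\it Passage to infinite duration.} As $N\to\infty$, part of the amplitude could escape along a long gentle ramp, or the kink could sharpen into a static step. The next lemma controls both possibilities.

\begin{lemma}\label{L3}
Let $(U_j,c_j)$ be given by Lemma \ref{L2} for data $g_j,A_j,N_j$. Assume that $A_j\to A>0$, that $N_j\to\infty$, and that $|g_j-f|\le\eta_jf$ with $\eta_j<1$ and $\eta_j\to\eta<1$. Along a subsequence, $c_j\to c<\infty$ and $U_j\to U$ locally uniformly on $(0,\infty)$. With $B=U(+\infty)$:

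(i) If $B<A$, then $|c^2-\kappa(z)|\le\eta\,\kappa(z)$ for all $z\in[B,A]$.

(ii) If $B>0$, then $c>0$ and $U_j\to U$ in $C^1_{\rm loc}(\mathbb R)$.

In particular, if $\eta=0$, then $B=A$, $c>0$, and $U$ is a profile solving Eq.~(\ref{TW}).
\end{lemma}

{\it Proof.} Multiply Eq.~(\ref{trunc}) by $w_j$ and integrate from $\xi$ to $N_j$. Using Eq.~(\ref{dJ}) and $f\ge0$, we get
\begin{equation}
|c_j^2w_j^2-2J_j|\le2\eta_jJ_j+2N_j^{-3}(A_j-U_j),\qquad 0\le\xi\le N_j .
\label{aFI}
\end{equation}
Concavity gives $A_j-U_j\le N_jw_j$. So at points where $U_j\le\beta<A$, the last term in Eq.~(\ref{aFI}) is $O(w_j^2/N_j)$. At $\xi=0$ we also have $2J_j\le w_j^2\max|\rho|$, and hence $c_j$ is bounded. Bounded concave functions have a subsequence converging locally uniformly on $(0,\infty)$. We extend the limit $U$ as an odd function.

(i) Take $B<\alpha<\beta<A$, and let $[p_j,p_j']$ be the interval on which $\alpha\le U_j\le\beta$. Then $p_j\to\infty$, and $w_j(p_j-1)\le A_j/(p_j-1)\to0$. If $w_j(\xi+1)\le q\,w_j(\xi-1)$ held on this whole interval with some $q<1$, summing a geometric series would give
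\[
\beta-\alpha=\int_{p_j}^{p_j'}w_j\le\frac{2w_j(p_j-1)}{1-q}.
\]
For each fixed $q$ this fails when $j$ is large. Thus there are $\xi_j\in[p_j,p_j']$ with $w_j(\xi_j+1)/w_j(\xi_j-1)\to1$. Along a subsequence $U_j(\xi_j)\to z\in[\alpha,\beta]$, and Eq.~(\ref{J}) gives $2J_j(\xi_j)/w_j(\xi_j)^2\to\kappa(z)$. By Eq.~(\ref{aFI}), $|c^2-\kappa(z)|\le\eta\kappa(z)$. Since $[\alpha,\beta]$ was arbitrary, this holds on a dense subset of $[B,A]$, hence on all of it.

(ii) Suppose that $B>0$ and $c=0$. Equation (\ref{trunc}) gives
\begin{equation}
(1-\eta_j)\int_0^{N_j}s\,f_{U_j}(s)\,ds\le A_jc_j^2 .
\label{moment}
\end{equation}
By Fatou's lemma, $f_U=0$ almost everywhere on $(0,\infty)$. Concavity and $B>0$ imply $U>0$ there. The strict positivity of $f^{\rm g}$ then forces $U(\xi+1)=U(\xi)$, so $U\equiv B$ on $(0,\infty)$.

Next, $c_j^2w_j(0)^2=2\int_0^{N_j}[(g_j)_{U_j}+N_j^{-3}]w_j\le C$. Therefore $0\le U_j\le B/2$ on $[0,\gamma c_j]$. For $\xi\in[1-\gamma c_j,1]$, the triple of $U_j$ is thus uniformly close to one of the form $(a,B,B)$ with $-B/2\le a\le0$. On these triples $f\ge f^{\rm e}>0$ by (c). The left side of Eq.~(\ref{moment}) is then at least a positive constant times $c_j$, which is impossible as $c_j\to0$. So $c>0$. The $U_j''$ are now uniformly bounded, which gives convergence in $C^1_{\rm loc}$.

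If $\eta=0$, then (i) and the strict monotonicity of $\kappa$ force $B=A$, and we may pass to the limit in Eq.~(\ref{trunc}). \qed

{\it Speed and tails.}

\begin{lemma}\label{L4}
Let a profile $U$ with $U(+\infty)=A>0$ solve Eq.~(\ref{TW}) with $c>0$, and put $v=A-U$. Then $w>0$, $c^2>\kappa(A)$, and $v\le Ce^{-\mu\xi}$ for $\xi\ge0$. If $\kappa(A)=0$, then $v\le C\exp(-\mu2^\xi)$. If $\rho\le1$ on the triangle in (a), then $c<1$.
\end{lemma}

{\it Proof.} Suppose that $U$ first reaches $A$ at a finite point $\xi_0$. For $\xi$ slightly below $\xi_0+1$ we have $0=y<x<\pi$. Then $f_U>0$ while $U''=0$, a contradiction. Hence $w>0$, and by (c) $w$ is strictly decreasing on $(0,\infty)$. If $\rho\le1$, Eq.~(\ref{FI}) at $\xi=0$ gives $c^2w(0)^2<w(0)^2$.

Assume that $\kappa(A)=0$. For large $\xi$ we have $|\rho|\le Cv(\xi-1)$ in Eq.~(\ref{J}), so Eq.~(\ref{FI}) gives $w(\xi)\le Cv(\xi-1)w(\xi-1)$. Integration yields $v(\xi)\le Cv(\xi-1)^2$. Iterating this gives the doubly exponential bound.

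Assume now that $\kappa(A)>0$, and let $\Lambda(s)=(1-|s|)_+$. Since $y(\xi)=x(\xi+1)$,
\begin{equation}
\int_\xi^\infty(x-y)\,ds=(\Lambda*w)(\xi)\ge\tfrac18\,w(\xi-\tfrac12),\qquad\xi\ge1 .
\label{hat}
\end{equation}
By (b) and Taylor's formula, $\rho(z-\tau,z)\ge\kappa(A)-C\tau^2$. Hence $f_U\ge(\kappa(A)-Cx^2)(x-y)$. As $x(\xi)\le w(\xi-1)$, integration of Eq.~(\ref{TW}) gives
\[
c^2w(\xi)\ge\big[\kappa(A)-Cw(\xi-1)^2\big](\Lambda*w)(\xi).
\]
With Eq.~(\ref{hat}), applied twice, this shows that $w(\xi-1)\le Cw(\xi)$ for large $\xi$. Consequently $c^2w\ge\kappa(A)\,\Lambda*w-Cw^3$.

Suppose that $c^2\le\kappa(A)$. Then $\Lambda*w-w\le Cw^3$ for large $\xi$. The left side equals $M*w''$, where $M(s)=\frac16(1-|s|)_+^3$. Integrating twice from $\xi$ to $\infty$, and using that $w$ decreases, we find
\[
\tfrac1{24}\,w(\xi)\le(M*w)(\xi)\le C\int_\xi^\infty w^2v\,ds\le C\,w(\xi)\,v(\xi)^2 .
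\]
This is false for large $\xi$, so $c^2>\kappa(A)$.

There is now a $q<1$ such that $\rho\le qc^2$ in Eq.~(\ref{J}) for all large $\xi$. Using $w(s')\le w(\xi)$ in Eq.~(\ref{FI}), we obtain
\begin{equation}
w(\xi)\le2q\int_0^1(1-\tau)\,w(\xi-\tau)\,d\tau\le q\,w(\xi-1),
\label{contr}
\end{equation}
which gives exponential decay. \qed

{\it Proof of Theorem \ref{T1}.} By Lemma \ref{L1}, $V$ is admissible with $\bar A=A$. Apply Lemma \ref{L2} with $g=f$ and $N=1,2,\dots$, then Lemma \ref{L3} with $\eta=0$, and then Lemma \ref{L4}. Since $r\ge L\ge l_0$ and $P,Q\le r$, Eq.~(\ref{rho1}) gives $\rho\le1$. Smoothness follows by differentiating Eq.~(\ref{TW}). \qed

{\it An explicit check.} As $L\to\infty$ with $\lambda<1$ fixed, the force tends to
\[
(1-\lambda)(\sin x-\sin y)+\lambda\cos z\,(2\sin z-\sin a-\sin b).
\]
Take $\sin U=\tanh\mu\xi$ with ${\rm sech}\,\mu=1-\lambda$. The addition formulas reduce the limiting force to $2\lambda\sin U\cos U$, while $U''=-\mu^2\sin U\cos U$. The limiting equation therefore has a domain wall with $c^2=2\lambda/\mu^2$. This value lies between $1-\lambda$ and $1$, in agreement with Theorem \ref{T1}.

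\section{Regime II}

Write $l_0^2=L^2+4\sin^2\phi$ with $0<\phi<\pi/2$. The states $\theta_n=(-1)^n\phi$ and $\theta_n=(-1)^n(\pi-\phi)$ have zero energy. They are the end states of the continuum $\varphi^4$ kinks of \cite{KDTBA,CUV}. Their phonon band is bounded and has the gap $\omega(0)=2l_0^{-1}\sin2\phi$, so the resonance condition $ck=\omega(k)$ has a real root for every $c\ne0$. A strictly localized kink must therefore be an embedded soliton in the sense of \cite{embedded}. Such kinks exist in both orientations.

\begin{theorem}\label{T2}
For each compact interval $I\subset(0,\pi/2)$ there is an $L_*$ with the following property. Let $L\ge L_*$, $\phi\in I$, $l_0^2=L^2+4\sin^2\phi$ and $\sigma=\pm1$. Then there are a speed $c\in(\sin\phi,1)$ and a smooth profile $U$, with $U'>0$ and converging exponentially to $\pm(\pi/2-\phi)$ as $\xi\to\pm\infty$, such that
\begin{equation}
\theta_n(t)=(-1)^n\left[\frac\pi2-\sigma U(n-ct)\right]
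\label{stag}
\end{equation}
is an exact solution of the chain (\ref{H}).
\end{theorem}

{\it The force for large $L$.} Put $A=\pi/2-\phi$ and $\theta_n=(-1)^n(\pi/2-\sigma u_n)$. The bond length is now given by
\[
\tilde r^2=\big[L+\sigma(\sin b-\sin a)\big]^2+(\cos a+\cos b)^2 .
\]
Let $F$ be the force derived from $\frac12(\tilde r-l_0)^2$, so that we must solve $c^2U''=-F_U$. Since $\tilde r(A,A)=l_0$ and $\tilde r(a,b)=\tilde r(-b,-a)$, we have $F(A,A,A)=0$, and $F_U$ is odd for odd $U$. Moreover
\[
\tilde r-l_0=\frac{\tilde r^2-l_0^2}{\tilde r+l_0}=\sigma(\sin b-\sin a)+O(1/L)
\]
in $C^2$, uniformly in $A$.

For the rest of this section, $f,\rho,\kappa,J$ refer to the limiting energy $V=\frac12(\sin b-\sin a)^2$. For this energy, on concave triples with entries in $[-A,A]$,
\begin{equation}
\rho=\cos a\cos b\le1,\qquad f^{\rm e}\ge(x-y)\cos^2\!A,\qquad f^{\rm g}=\sin2z\,(1-\cos y).
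\label{V0}
\end{equation}
Hence $V$ is admissible for every $\bar A<\pi/2$, with $\kappa(z)=\cos^2z$, and
\begin{equation}
\|F-f\|_{C^1}\le C/L .
\label{close}
\end{equation}
The true force $F$ is negative on slowly varying profiles, so Lemma \ref{L2} cannot be applied to it. We cut it off, and then show that the resulting solution never feels the cutoff.

{\it Proof of Theorem \ref{T2}.} If the theorem fails, there are $L_j\to\infty$, $A_j\to A\in(0,\pi/2)$ and a sign $\sigma$ for which no such solution exists. Fix $\bar A\in(A,\pi/2)$, and let $F_j$ be the corresponding forces. For large $j$, define on concave triples
\[
g_j=f+\max\big\{-\eta_jf,\ \min\{F_j-f,\ \eta_jf\}\big\},\qquad\eta_j=L_j^{-1/2}.
\]
Then $|g_j-f|\le\eta_jf$, and $g_j=F_j$ wherever $|F_j-f|\le\eta_jf$.

{\it Step 1: a kink of the modified equation.} Fix $j$. Apply Lemmas \ref{L2} and \ref{L3} with the fixed data $g_j,A_j$ and $N\to\infty$, and call the limit $(U_j,c_j)$. Choose $N_j\ge j$ so that the solution with $N=N_j$ has speed within $1/j$ of $c_j$ and differs from $U_j$ by at most $1/j$ on $[1/j,j]$.

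Lemma \ref{L3} applies to this diagonal sequence with $\eta=0$. Along a subsequence, therefore, $c_j\to c>0$ and $U_j\to U$ pointwise, where $U$ solves Eq.~(\ref{TW}) and $U(+\infty)=A$. By Lemma \ref{L4}, $U'>0$ and $\cos A<c<1$.

For large $j$ it follows that $\cos A_j<c_j<1$ and $c_j^2>(1+\eta_j)\kappa(A_j)$. Part (i) of Lemma \ref{L3}, with $j$ fixed and $z=A_j$, now forces $U_j(+\infty)=A_j$. By part (ii), $U_j$ is a $C^1$ profile with
\begin{equation}
c_j^2U_j''=-(g_j)_{U_j}\quad\mbox{on }(0,\infty),\qquad\mbox{and so}\qquad c_j^2w_j^2\le2(1+\eta_j)J_j .
\label{mod}
\end{equation}
The $U_j''$ are uniformly bounded, so the $U_j$ are uniformly Lipschitz. All constants below are independent of $j$.

{\it Step 2: the tail.} Since $c>\cos A$, we can fix $\xi_0\ge2$ and $q<1$ such that
\[
(1+\eta_j)\cos^2U_j(\xi_0-1)\le q\,c_j^2
\]
for all large $j$. By Eq.~(\ref{mod}), $w_j$ then satisfies Eq.~(\ref{contr}) for $\xi\ge\xi_0$. The outer inequality in Eq.~(\ref{contr}) shows that $v_j=A_j-U_j$ decays exponentially and that $v_j\le w_j/(1-q)$. The first inequality gives
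\[
(1-q)\,w_j(\xi)\le2\int_0^1\big[w_j(\xi-\tau)-w_j(\xi)\big]\,d\tau\le2(x-y),
\]
where $x,y$ are the increments of $U_j$.

On the other hand, Eqs.~(\ref{mod}), (\ref{V0}) and (\ref{hat}) give, for $\xi\ge1$,
\[
c_j^2w_j(\xi)\ge(1-\eta_j)\cos^2\!A_j\int_\xi^\infty(x-y)\,ds\ge\gamma\,w_j(\xi-\tfrac12).
\]
In particular $w_j$ never vanishes. Combining these estimates, for $\xi\ge\xi_0$ we find
\[
v_j(\xi-1)\le w_j(\xi-1)+v_j(\xi)\le Cw_j(\xi)\le C(x-y)\le Cf_{U_j}(\xi).
\]
Both $F_j$ and $f$ vanish at $(A_j,A_j,A_j)$. By Eq.~(\ref{close}),
\begin{equation}
|(F_j-f)_{U_j}(\xi)|\le\frac C{L_j}\,v_j(\xi-1)\le\frac C{L_j}\,f_{U_j}(\xi).
\label{inactive}
\end{equation}

{\it Step 3: the core.} On $[0,\xi_0]$, concavity gives $z\ge\xi\,U_j(\xi_0)/\xi_0$ and $y\ge U_j(\xi_0+1)-U_j(\xi_0)$. Since $U_j\to U$ and $U'>0$, we have $z\ge\gamma\xi$ and $y\ge\gamma$ for large $j$. By Eq.~(\ref{V0}), $f_{U_j}\ge f^{\rm g}_{U_j}\ge\gamma\xi$. The function $(F_j-f)_{U_j}$ vanishes at $\xi=0$ and has Lipschitz constant at most $C/L_j$. Thus $|(F_j-f)_{U_j}|\le(C/L_j)f_{U_j}$ on $[0,\xi_0]$, just as in Eq.~(\ref{inactive}).

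For large $j$ we have $C/L_j\le\eta_j$, so $g_j=F_j$ along $U_j$ for all $\xi\ge0$. By oddness, $U_j$ solves $c_j^2U_j''=-(F_j)_{U_j}$ on the whole line, and it is therefore smooth. It has all the properties stated in the theorem, which is a contradiction. \qed

The choice $\sigma=1$ gives the antikink of \cite{Zhou}, and $\sigma=-1$ gives the kink. The Peierls--Nabarro barrier of the antikink thus does not prevent it from travelling forever. In contrast to the continuum formulas of \cite{KDTBA,CUV}, the speed is an output of the construction rather than a free parameter.

\section{Regime III}

For $l_0>L$ the uniform states are compressed. They are no longer ground states, but those with $\kappa\ge0$ have no exponentially growing modes. Exactly these states support monotone kinks. The result holds in regime II as well.

\begin{theorem}\label{T3}
Let $l_0>L$ and $0\le\phi<\pi/2$. If $l_0\cos^2\phi\le L$, the conclusions of Theorem \ref{T1} hold, except possibly the bound $c<1$. If $l_0\cos^2\phi>L$, no nonconstant monotone travelling wave $\theta_n=\Theta(n-ct)$ with $c\ne0$ has $\phi$ or $\pi-\phi$ as an end state.
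\end{theorem}

{\it Proof.} Lemma \ref{L1} requires only $\lambda\cos^2\phi\le1$, and the proof of Theorem \ref{T1} used $l_0\le L$ only to bound $c$ from above. This gives the first claim.

For the second claim, put $U=\pi/2-\Theta$. By the symmetry $U(\xi)\to-U(-\xi)$ we may assume that $U(+\infty)=A$ with $\kappa(A)<0$. For large $\xi$ the derivative $U''$ is bounded, so $w\to0$ and Eq.~(\ref{FI}) holds. There $\rho<0$ and $w(s)w(s')\ge0$, so $J\le0$ and hence $w=0$. Thus $U=A$ on a maximal half-line $[\xi_0,\infty)$. For $\xi$ slightly below $\xi_0+1$,
\[
f_U(\xi)=\int_{U(\xi-1)}^A\rho(a,A)\,da\ne0,
\]
although $U''(\xi)=0$. This is a contradiction. \qed

\section{Conclusions}

The bead-ring chain transports energy without loss by means of exact kinks. A monotone travelling kink joins the uniform states $\pi-\phi$ and $\phi$ precisely when $l_0\cos^2\phi\le L$, and this includes the whole of regime I with its PA limit. In regime II, widely spaced rings support exact kinks and antikinks between the zero-energy ground states, even though a resonant phonon is present. In both cases the construction rests on the decrease of the sound speed as the beads lean towards the axis of the chain, which is an effect of the geometry alone.

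Several questions remain open. We have not proved uniqueness or dynamical stability of these kinks. The threshold $L_*$ is not explicit, and Theorem \ref{T2} does not cover slow kinks or closely spaced rings. Whether the moving localized modes seen in \cite{KDTBA} on the staggered ground state of regime III have exact counterparts is also not decided here.

\begin{thebibliography}{99}

\bibitem{FW} G. Friesecke and J. A. D. Wattis, Commun. Math. Phys. {\bf 161}, 391 (1994).

\bibitem{Herrmann} M. Herrmann, {\it Unimodal wave trains and solitons in convex FPU chains}, arXiv:0901.3736.

\bibitem{HR} M. Herrmann and J. D. M. Rademacher, {\it Heteroclinic travelling waves in convex FPU-type chains}, arXiv:0812.1712.

\bibitem{PK} M. Peyrard and M. D. Kruskal, Physica D {\bf 14}, 88 (1984).

\bibitem{IK} G. Iooss and K. Kirchg\"assner, Commun. Math. Phys. {\bf 211}, 439 (2000).

\bibitem{FZK} S. Flach, Y. Zolotaryuk and K. Kladko, Phys. Rev. E {\bf 59}, 6105 (1999).

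\bibitem{Dmitriev} S. V. Dmitriev, A. Khare, P. G. Kevrekidis, A. Saxena and L. Had\v{z}ievski, {\it High-speed kinks in a generalized discrete $\phi^4$ model}, arXiv:0802.2375.

\bibitem{Savin} A. V. Savin, JETP {\bf 81}, 608 (1995).

\bibitem{Archilla} J. F. R. Archilla {\it et al.}, {\it Ultradiscrete kinks with supersonic speed in a layered crystal with realistic potentials}, arXiv:1406.4085.

\bibitem{SZ} J. M. Speight and Y. Zolotaryuk, {\it Kinks in dipole chains}, arXiv:nlin/0509047.

\bibitem{KDTBA} P. G. Kevrekidis, S. V. Dmitriev, S. Takeno, A. R. Bishop and E. C. Aifantis, Phys. Rev. E {\bf 70}, 066627 (2004); arXiv:nlin/0412051.

\bibitem{KL} C. L. Kane and T. C. Lubensky, Nat. Phys. {\bf 10}, 39 (2014).

\bibitem{CUV} B. G. Chen, N. Upadhyaya and V. Vitelli, Proc. Natl. Acad. Sci. USA {\bf 111}, 13004 (2014); arXiv:1404.2263.

\bibitem{Zhou} Y. Zhou, B. G. Chen, N. Upadhyaya and V. Vitelli, Phys. Rev. E {\bf 95}, 022202 (2017); arXiv:1608.02127.

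\bibitem{KLF} D. Kriventsov and P. G. LeFloch, {\it A nonlinear rod linkage model: zero-energy chains and continuum consistency}, arXiv:2610.08705.

\bibitem{BBB} T. B. Benjamin, J. L. Bona and D. K. Bose, Phil. Trans. R. Soc. Lond. A {\bf 331}, 195 (1990).

\bibitem{BS} B. Bakker and A. Scheel, Forum Math. Sigma {\bf 6}, e22 (2018).

\bibitem{EP} J. M. English and R. L. Pego, Proc. Amer. Math. Soc. {\bf 133}, 1763 (2005).

\bibitem{embedded} A. R. Champneys, B. A. Malomed, J. Yang and D. J. Kaup, Physica D {\bf 152--153}, 340 (2001).

\end{thebibliography}

\end{document}
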